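\documentclass[11pt]{amsart}

\usepackage{mathtools}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newcommand{\D}{\mathbb D}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{A^2(\D)}
\newcommand{\Bop}{\mathcal B}
\newcommand{\Kop}{\mathcal K}
\newcommand{\Top}{\mathcal T}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title[A short proof that Berezin approximation fails]
{A Short Proof that Berezin Approximation Fails for a Compact Operator}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary 47B35; Secondary 32A36, 47A30}
\keywords{Bergman space, Berezin transform, Toeplitz algebra, compact operator,
invariant Laplacian, resolvent}

\begin{document}

\begin{abstract}
For an operator $S$ on the Bergman space $\A$, let $Q_m(S)$ be the Toeplitz
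operator whose symbol is the $m$th Berezin transform of $S$. Mitkovski and
Ouyang settled a question of Su\'arez by proving that
\[
   \sup_{m\geq0}\|Q_m(S)\|=\infty
\]
for some compact $S$. We give a short, self-contained proof that computes no
matrix coefficient of $Q_m$. A uniform bound on the maps $Q_m$ would force a
resolvent inequality for the invariant Laplacian, which acts on each matrix
diagonal as a weighted second difference. That inequality is violated by a
finite matrix carrying dilates of one bump function on several diagonals.
\end{abstract}

\maketitle

\section{Introduction}

Let $\A$ be the space of holomorphic functions on the unit disc that are square
integrable for normalized area measure $dA$. The functions
$e_n(z)=\sqrt{n+1}\,z^n$, $n\geq0$, form an orthonormal basis. Put
$(x\otimes y)f=\langle f,y\rangle x$ and $E_{pq}=e_p\otimes e_q$. A
\emph{finite matrix} is a finite linear combination of the $E_{pq}$. We write
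$\Bop$ and $\Kop$ for the bounded and the compact operators on $\A$, and
$\Top(L^\infty)$ for the $C^*$-algebra generated by the Toeplitz operators
$T_a$, $a\in L^\infty(\D)$. The maps studied here are
\[
   Q_m(S)=T_{B_m(S)},\qquad m\geq0,
\]
where $B_m$ is the higher-order Berezin transform, recalled in
\eqref{eq:definition} below.

Su\'arez showed that $Q_m(S)\to S$ in norm when $S$ is a Toeplitz operator with
bounded symbol \cite{Suarez2004} or a radial element of $\Top(L^\infty)$
\cite{Suarez2005}. In the latter paper he raised the question whether
\begin{equation}\label{eq:question}
   \lim_{m\to\infty}\|Q_m(S)-S\|=0
   \qquad\text{for all }S\in\Top(L^\infty).
\end{equation}
Toeplitz operators are dense in $\Top(L^\infty)$ by a theorem of Xia
\cite{Xia}, so the issue is whether the $Q_m$ are uniformly bounded on this
algebra. Mitkovski and Ouyang \cite{MO} recently proved that they are not. Our
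purpose is to give a simpler proof of their theorem.

\begin{theorem}[Main theorem; {\cite[Theorem~1.1]{MO}}]\label{thm:main}
Some $S\in\Kop$ satisfies
\[
   \sup_{m\geq0}\|Q_m(S)\|=\infty.
\]
For this operator one can find $m_1<m_2<\cdots$ with
\[
   \|Q_{m_n}(S)\|\geq2^n
   \quad\text{and}\quad
   \|Q_{m_n}(S)-S\|\longrightarrow\infty.
\]
Moreover $S\in\Top(L^\infty)$, so \eqref{eq:question} is false.
\end{theorem}

The proof in \cite{MO} evaluates the matrix coefficients of $Q_m$ and shows
that they converge to a Pascal kernel. It then bounds the trace norms of
weighted Hankel matrices from below, using a local central limit theorem, a
Schur multiplier estimate and quadratic chirps, and returns to $Q_m$ by trace
duality. None of these steps is needed here.

We work instead with the invariant Laplacian $\Delta$ of an operator, which is
given by a three-term formula. The argument has three parts. First, we recall
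the recurrence
\[
   Q_m(S)=Q_{m-1}\Big(S-\frac{\Delta S}{m(m+1)}\Big).
\]
Second, we show by an explicit example that no constant $C$ satisfies
\begin{equation}\label{eq:resolvent}
   \|S\|\leq C\,\Big\|S-\frac{\Delta S}{N(N+1)}\Big\|
   \qquad\text{for all finite matrices $S$ and all $N\geq1$}.
\end{equation}
Third, we read the recurrence as a convex combination and deduce that a uniform
bound for the $Q_m$ would imply \eqref{eq:resolvent}.

The Laplacian of an operator and the recurrence are due to Su\'arez, who used
them to prove positive approximation results; see
\cite{Suarez2004,Suarez2008} and \cite[Section~2]{Suarez2015}. We include the
short derivation. Dawson, Dewage and \'Olafsson \cite{DDO} extend the
recurrence to bounded symmetric domains and relate it to a discrete heat
equation. From that viewpoint, our third step is a discrete form of the easy
half of the Hille--Yosida theorem. From \cite{MO} we keep the idea of
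accumulating lacunary, parabolically scaled contributions near one distant
column, with the number of scales fixed before the column tends to infinity.
We also finish, as they do, with the Uniform Boundedness Principle. What is new
is the reduction to \eqref{eq:resolvent} and the matrices that violate it.

The three parts occupy Sections~\ref{sec:recurrence}--\ref{sec:transfer}.
Section~\ref{sec:diagonal}, which is not used in the proof, shows why the
example needs many diagonals.

\section{The invariant Laplacian and the recurrence}
\label{sec:recurrence}

Let $\varphi_z(w)=(z-w)/(1-\overline zw)$, and let
$U_zf=(f\circ\varphi_z)\varphi_z'$, a unitary operator on $\A$. For $S\in\Bop$,
\begin{equation}\label{eq:definition}
   B_m(S)(z)=(m+1)\sum_{j=0}^m(-1)^j\binom mj
      \big\langle SU_zw^j,U_zw^j\big\rangle .
\end{equation}
This is the transform written $S\ast_\pi\Phi_m$ in \cite{MO}. Since
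$\|w^j\|\leq1$, we have
$\|Q_m(S)\|\leq\|B_m(S)\|_\infty\leq(m+1)2^m\|S\|$, so each $Q_m$ is bounded.

Let $K_u$ be the reproducing kernel at $u\in\D$. Put
$X_{pq}=\sqrt{(p+1)(q+1)}\,E_{pq}$, with the convention that $E_{pq}$ and
$X_{pq}$ vanish if an index is negative. The orthogonal projection onto
$\mathbb CK_u$ is
\begin{equation}\label{eq:projection}
   \Pi_u=(1-|u|^2)^2K_u\otimes K_u
        =(1-|u|^2)^2\sum_{p,q\geq0}\overline u^{\,p}u^qX_{pq},
\end{equation}
and the series converges absolutely in norm. We have
$\langle\Pi_uf,g\rangle=(1-|u|^2)^2f(u)\overline{g(u)}$ and
$(1-|u|^2)|\varphi_z'(u)|=1-|\varphi_z(u)|^2$. The binomial theorem therefore
turns \eqref{eq:definition} into
\begin{equation}\label{eq:kernel}
   B_m(\Pi_u)(z)=b_m(\varphi_z(u))=b_m(\varphi_u(z)),
   \qquad b_m(w):=(m+1)(1-|w|^2)^{m+2}.
\end{equation}

\begin{lemma}\label{lem:weak}
The projections $\Pi_u$ span a dense subspace of $\Kop$. For each $u$,
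$Q_m(\Pi_u)\to\Pi_u$ in the weak operator topology.
\end{lemma}

\begin{proof}
By \eqref{eq:projection} and uniqueness of power series coefficients, a bounded
functional on $\Kop$ that annihilates every $\Pi_u$ annihilates every $E_{pq}$,
and so is zero. Next, for $f,g\in\A$, \eqref{eq:kernel} and the substitution
$z=\varphi_u(w)$ give
\[
   \langle Q_m(\Pi_u)f,g\rangle=\int_\D b_m\,(U_uf)\,\overline{(U_ug)}\,dA .
\]
The functions $b_m\geq0$ have integral $(m+1)/(m+3)\to1$, and they tend to zero
uniformly outside each neighborhood of $0$. Hence the right side tends to
$(U_uf)(0)\overline{(U_ug)(0)}=\langle\Pi_uf,g\rangle$.
\end{proof}

Define the linear map $\Delta$ on finite matrices by
\[
   \Delta X_{pq}=(p+1)(q+1)\big(X_{p-1,q-1}-2X_{pq}+X_{p+1,q+1}\big).
\]
In terms of the entries $S_{pq}=\langle Se_q,e_p\rangle$, and with
$\alpha_p=\sqrt{p(p+1)}$, this reads
\begin{equation}\label{eq:entries}
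   (\Delta S)_{pq}=\alpha_p\alpha_qS_{p-1,q-1}-2(p+1)(q+1)S_{pq}
      +\alpha_{p+1}\alpha_{q+1}S_{p+1,q+1}.
\end{equation}

\begin{lemma}[Su\'arez]\label{lem:recurrence}
For every finite matrix $S$ and every $m\geq1$,
\[
   Q_m(S)=Q_{m-1}\Big(S-\frac{\Delta S}{m(m+1)}\Big).
\]
\end{lemma}

\begin{proof}
Direct differentiation gives
\[
   (1-|w|^2)^2\,\partial\overline\partial\,b_{m-1}=m(m+1)(b_{m-1}-b_m).
\]
The operator $(1-|w|^2)^2\partial\overline\partial$ commutes with composition
by $\varphi_z$. Thus, for fixed $z$, \eqref{eq:kernel} yields
\begin{equation}\label{eq:heat}
   (1-|u|^2)^2\,\partial_u\overline\partial_u\,B_{m-1}(\Pi_u)(z)
      =m(m+1)\,(B_{m-1}-B_m)(\Pi_u)(z).
\end{equation}
Multiplying out \eqref{eq:projection} gives
$\Pi_u=\sum\overline u^{\,p}u^q(X_{pq}-2X_{p-1,q-1}+X_{p-2,q-2})$, and hence
\[
   \partial_u\overline\partial_u\,\Pi_u
      =\sum_{p,q\geq0}\overline u^{\,p}u^q\,\Delta X_{pq}.
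\]
Insert this on the left of \eqref{eq:heat} and \eqref{eq:projection} on the
right. Cancel $(1-|u|^2)^2$ and compare the coefficients of
$\overline u^{\,p}u^q$. The result is
\[
   B_{m-1}(\Delta X_{pq})=m(m+1)(B_{m-1}-B_m)(X_{pq}),
\]
and the lemma follows by linearity.
\end{proof}

\section{A resolvent instability theorem}
\label{sec:instability}

This section uses nothing about the Bergman space beyond formula
\eqref{eq:entries}.

\begin{theorem}\label{thm:instability}
There is an absolute constant $L$ with the following property. For each
$J\geq1$ there are a finite matrix $S$ and an integer $N\geq1$ such that
\[
   \|S\|\geq\sqrt J
   \qquad\text{and}\qquad
   \Big\|S-\frac{\Delta S}{N(N+1)}\Big\|\leq4L.
\]
\end{theorem}

Fix a real $\psi\in C_c^\infty(-1,1)$ with $\psi(0)=\psi''(0)=1$, for instance
$e^x$ times a cutoff, and put $L=\|\psi'\|_\infty+\|\psi'''\|_\infty$. For
$j\geq1$ and $t\in\Z$, define
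\[
   s_j(t)=\psi(2^{-j}t),
   \qquad
   r_j(t)=s_j(t)-4^j\big(s_j(t-1)-2s_j(t)+s_j(t+1)\big).
\]
Then $s_j(t)=0$ for $|t|\geq2^j$ and $r_j(t)=0$ for $|t|>2^j$. Every $s_j$
equals $1$ at the origin. The $r_j$, in contrast, are summable at each point,
because $\psi-\psi''$ vanishes at $0$.

\begin{lemma}\label{lem:scales}
For every $t\in\Z$, we have $\sum_{j\geq1}|r_j(t)|\leq3L$.
\end{lemma}

\begin{proof}
By the mean value theorem for second differences,
$r_j(t)=\psi(2^{-j}t)-\psi''(\xi)$ for some $\xi$ with
$|\xi|\leq(|t|+1)2^{-j}$. Since $\psi(0)=\psi''(0)$, it follows that
\[
   |r_j(t)|\leq L(|t|+1)2^{-j}.
\]
Only those $j\geq1$ with $2^j\geq|t|$ contribute to the sum. For the first of
them the bound is at most $3L/2$, and it halves at each later step.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:instability}]
Fix $J$. For $N>2^J$, set
\[
   S_N=\sum_{j=1}^J\ \sum_{|t|<2^j}s_j(t)\,E_{4^jN+t,\,N+t},
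   \qquad
   R_N=S_N-\frac{\Delta S_N}{N(N+1)}.
\]
Each $j$ occupies its own diagonal. Since $S_Ne_N=\sum_{j=1}^Je_{4^jN}$, we
have $\|S_N\|\geq\sqrt J$.

By \eqref{eq:entries}, $R_N$ is supported on the positions
\[
   (p,q)=(4^jN+t,\,N+t),\qquad 1\leq j\leq J,\quad|t|\leq2^J.
\]
These lie in distinct rows, because $N>2^J$. So the columns of $R_N$ are
orthogonal, and $\|R_N\|$ is the largest norm of a column.

Now fix $(j,t)$ and let $N\to\infty$. Each of $\alpha_p\alpha_q$,
$(p+1)(q+1)$ and $\alpha_{p+1}\alpha_{q+1}$, divided by $N(N+1)$, tends to
$4^j$. Hence the entry of $R_N$ at $(p,q)$ tends to $r_j(t)$. There are only
finitely many pairs $(j,t)$, so Lemma~\ref{lem:scales} gives
\[
   \lim_{N\to\infty}\|R_N\|
      =\max_{|t|\leq2^J}\Big(\sum_{j=1}^J|r_j(t)|^2\Big)^{1/2}\leq3L.
\]
Take $S=S_N$ with $N$ large.
\end{proof}

\section{Transfer to the Berezin--Toeplitz maps}
\label{sec:transfer}

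\begin{proposition}\label{prop:unbounded}
The norms $\|Q_m:\Kop\to\Bop\|$, $m\geq0$, are unbounded.
\end{proposition}

\begin{proof}
Suppose that they are all at most $C$. We prove \eqref{eq:resolvent}. Given a
finite matrix $S$ and $N\geq1$, put
\[
   R=S-\frac{\Delta S}{N(N+1)},
   \qquad
   \theta_m=\frac{N(N+1)}{m(m+1)}.
\]
Lemma~\ref{lem:recurrence} can then be written as
\[
   Q_m(S)=(1-\theta_m)\,Q_{m-1}(S)+\theta_m\,Q_{m-1}(R).
\]
Here $\theta_N=1$, and $0<\theta_m<1$ for $m>N$. Induction, starting at $m=N$,
gives
\[
   \|Q_m(S)\|\leq C\|R\|\qquad\text{for all }m\geq N.
\]
The assumed uniform bound extends the weak convergence in Lemma~\ref{lem:weak}
from the span of the $\Pi_u$ to all of $\Kop$. In particular $Q_m(S)\to S$ in
the weak operator topology, and therefore $\|S\|\leq C\|R\|$.

Theorem~\ref{thm:instability} now gives $\sqrt J\leq4LC$ for every $J$, which
is impossible.
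\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Each $Q_m$ is bounded on the Banach space $\Kop$. By
Proposition~\ref{prop:unbounded} and the Uniform Boundedness Principle, the
sequence $\|Q_m(S)\|$ is unbounded for some $S\in\Kop$. Pass to a subsequence
with $\|Q_{m_n}(S)\|\geq2^n$. Along it,
$\|Q_{m_n}(S)-S\|\geq2^n-\|S\|\to\infty$.

Finally, we recall why $\Kop\subset\Top(L^\infty)$. If $a$ is the normalized
indicator function of a small disc centered at $u$, then
$T_a=\int a(v)\,K_v\otimes K_v\,dA(v)$. As the disc shrinks, $T_a$ tends to
$K_u\otimes K_u$ in norm, because $v\mapsto K_v$ is norm continuous. Thus every
$\Pi_u$ belongs to $\Top(L^\infty)$, and by Lemma~\ref{lem:weak} so does every
compact operator.
\end{proof}

\section{Why one diagonal does not see the obstruction}
\label{sec:diagonal}

Suppose that a finite matrix $S$ is supported on a single diagonal, as it is in
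the radial case. Then $\|S\|$ is the largest modulus of an entry, and after
multiplying by a unimodular constant we may assume that $S_{pq}=\|S\|$ for some
$(p,q)$. Since $\alpha_p^2+\alpha_{p+1}^2=2(p+1)^2$, the Cauchy--Schwarz
inequality gives
\[
   \alpha_p\alpha_q+\alpha_{p+1}\alpha_{q+1}\leq2(p+1)(q+1).
\]
Hence $\operatorname{Re}(\Delta S)_{pq}\leq0$ by \eqref{eq:entries}, and the
inequality in \eqref{eq:resolvent} holds for $S$ with $C=1$.

So the passage from $S_N$ to $R_N$ in Section~\ref{sec:instability} does not
lower the largest entry of any diagonal. The gain comes from where the large
entries lie. In $S_N$, all $J$ diagonals have an entry equal to $1$ in column
$N$, and these add up in $\ell^2$. In $R_N$, the $j$th diagonal is large only
at distance about $2^j$ from that column, so no column collects more than a
bounded amount.

\end{document}
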